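\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}

\title{A short proof of electromagnetic cloaking\\ by complementary media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H.-M. Nguyen proved that an object can be hidden from time-harmonic electromagnetic waves by a complementary shell of negative index, with an error of order $\delta^\gamma$ for any $\gamma<1/2$, where $\delta$ is the loss in the shell. We give a short, self-contained proof. The reduction to a second order system and the three-sphere inequalities are replaced by one first order Carleman estimate, obtained by integration by parts. The only stability estimate needed for Maxwell's equations is the one in free space. The proof covers Lipschitz coefficients and every $\gamma<1$.
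\end{abstract}

\section{Introduction}

A material has a negative index at a given frequency if its permittivity and permeability are both negative there. Veselago \cite{Veselago} worked out the optics of such materials long before Shelby, Smith, and Schultz \cite{SSS} built one. Pendry and Ramakrishna \cite{PR} observed that a layer of negative index can cancel the optical effect of its mirror image, and Lai et al.\ \cite{Lai} proposed to hide an object in this way.

A version of this proposal was justified by Nguyen \cite{Ng-static} in the quasistatic regime, by Nguyen and Nguyen \cite{NN} for the Helmholtz equation, and by Nguyen \cite{Ng} for Maxwell's equations. The survey \cite{Ng-survey} contains refinements in the acoustic case, and \cite{Ng-partial} treats a related electromagnetic cloak by means of three-sphere inequalities with partial data.

The obstacle in all these works is that the coefficients change sign. As the loss tends to zero the field may blow up near the shell, and one has to show that this is not seen from outside. In \cite{Ng}, Maxwell's equations are turned into six coupled second order equations. A three-sphere inequality for such systems, extending that of \cite{NN}, is then combined with a second one derived from the asymptotics of Bessel functions, and with stability estimates for interior, exterior, and transmission problems in trace spaces. In this paper we prove the main theorem of \cite{Ng} without these tools.

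We first recall the cloak. Write $r=|x|$ and $B_s=\{r<s\}\subset\mR^3$, and fix $r_2>0$. The object is described by two real symmetric matrix-valued functions $\eps,\mu$ on $\mR^3$, equal to $I$ outside $B_{2r_2}\setminus B_{r_2}$. We assume that they are Lipschitz, with
\begin{equation}\label{hyp}
\Lambda^{-1}I\le \eps,\mu\le\Lambda I,\qquad r_2|\nabla\eps|\le L,\qquad r_2|\nabla\mu|\le L .
\end{equation}
For a diffeomorphism $T$ and a matrix-valued function $a$, set
\[
T_*a=\Big(\frac{\nabla T\,a\,\nabla T^{\mathsf T}}{\det\nabla T}\Big)\circ T^{-1}.
\]
Let $r_3>2r_2$, $r_1=r_2^2/r_3$, and $F(x)=r_2^2x/|x|^2$. For a loss $0<\delta<1$, the object and its cloak form the medium
\begin{equation}\label{medium}
(\eps_\delta,\mu_\delta)=
\begin{cases}
(\eps,\mu)&\text{in }\mR^3\setminus B_{r_2},\\
(F^{-1}_*\eps+i\delta I,\ F^{-1}_*\mu+i\delta I)&\text{in }B_{r_2}\setminus B_{r_1},\\
(r_3^2/r_2^2)\,(I,I)&\text{in }B_{r_1}.
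\end{cases}
\end{equation}
The middle layer has a negative index because $\det\nabla F<0$.

Fix a frequency $k>0$. A field $(E,H)\in[H_{\rm loc}(\curl,\mR^3)]^2$ is \emph{outgoing} if it solves $\curl E=ikH$, $\curl H=-ikE$ outside some ball and $E\times x+rH=O(1/r)$ at infinity. Given a compactly supported current $j\in[L^2(\mR^3)]^3$, let $(E_\delta,H_\delta)$ and $(E,H)$ be the outgoing solutions in $\mR^3$ of
\begin{equation}\label{maxwell}
\begin{cases}\curl E_\delta=ik\mu_\delta H_\delta,\\ \curl H_\delta=-ik\eps_\delta E_\delta+j,\end{cases}
\qquad\text{and}\qquad
\begin{cases}\curl E=ikH,\\ \curl H=-ikE+j.\end{cases}
\end{equation}

\begin{theorem}\label{thm}
Let $0<\gamma<1$. There is a constant $\ell$, depending only on $\gamma$, $\Lambda$, and $L$, with the following property. If $r_3>\ell r_2$, $k>0$, $R_0,R>r_3$, and $j$ vanishes outside $B_{R_0}\setminus B_{r_3}$, then
\[
\|(E_\delta,H_\delta)-(E,H)\|_{H(\curl,B_R\setminus B_{r_3})}\le C\delta^\gamma\|j\|_{L^2}
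\qquad\text{for }0<\delta<1,
\]
where $C$ is independent of $j$ and $\delta$.
\end{theorem}

This contains \cite[Theorem 1]{Ng}, where $\gamma<1/2$, the coefficients are $C^2$, and $\ell$ depends on their $W^{2,\infty}$ norm. As there, $\ell$ does not depend on $k$. In \eqref{hyp}, derivatives are measured with the fixed radius $r_2$ as the unit of length. The statement in \cite{Ng} does not display this dependence on $r_2$, but its proof has it too: the underlying three-sphere inequality for a matrix $M$ and an outer radius $R_3$ is proved in terms of $\|M\|_{L^\infty}+R_3\|\nabla M\|_{L^\infty}$, see \cite[Section 2.1]{NN}.

The proof compares the field with its reflection through $\partial B_{r_2}$. Their difference $W$, extended by zero to $B_{r_2}$, solves Maxwell's equations with a source that carries a factor $\delta$. A Carleman estimate shows that $W$ is small on the object. The scattered field is then small, because it is radiated in free space by that source and by the currents which $W$ induces in the object. Poynting's theorem closes the estimates.

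Several of these ideas are taken from earlier work. The two reflections, and the gluing that removes the resonant part of the field, are Nguyen's \cite{Ng-reflect,Ng-static,Ng}. Using the imaginary part of the energy identity to improve the rate appears for acoustic waves in \cite{Ng-survey}. Unique continuation for first order systems with Lipschitz coefficients goes back to \cite{AKS}. Carleman estimates for anisotropic Maxwell systems were obtained by Eller and Yamamoto \cite{EY} with Calder\'on's method, and by T. Nguyen and Wang \cite{NW} for Lipschitz media. Our computation is in the tradition of the convexity method of Agmon and Nirenberg \cite{AN}, and its multiplier $Ax\cdot\nabla$ is the one used for scalar equations in \cite{NN}. The simplification comes from applying this multiplier directly to the div--curl system, with a single weight that is strongly convex on the object and grows logarithmically in size beyond it.

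Section \ref{sec-pre} contains the estimates just described, and Section \ref{sec-proof} the proof of Theorem \ref{thm}. Section \ref{sec-further}, which is not needed for the proof, comments on solvability, on the rate, and on other cloaks.

\section{Preliminaries}\label{sec-pre}

Dilating $x$ changes only $k$ and $j$, so we assume from now on that $r_2=1$. We write $\|\cdot\|_D$ for the norm of $L^2(D)$ and omit $D$ when it is $\mR^3$. For pairs of vector fields, set
\[
\cM(E,H)=(i\curl H,\,-i\curl E),\qquad m=\diag(\eps,\mu),\qquad m_\delta=\diag(\eps_\delta,\mu_\delta).
\]
The operators $\nabla$ and $\dive$ act on each member of a pair. With $U_\delta=(E_\delta,H_\delta)$, $U=(E,H)$, and $J=(ij,0)$, the systems \eqref{maxwell} read
\[
(\cM-km_\delta)U_\delta=J,\qquad(\cM-k)U=J .
\]

We use the usual change of variables for $H(\curl)$, see \cite[Section 3.9]{Monk}. For a smooth diffeomorphism $T$, the pull-back $T^*u=\nabla T^{\mathsf T}(u\circ T)$ satisfies $\curl T^*u=(\det\nabla T)(\nabla T)^{-1}(\curl u)\circ T$. Hence
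\begin{equation}\label{cv}
\cM V=kaV\quad\Longrightarrow\quad \cM(T^*V)=k\,(T^{-1}_*a)\,T^*V .
\end{equation}
The tangential trace of $T^*u$ on a sphere depends only on the restriction of $T$ to the sphere and on the tangential trace of $u$ on its image. Two $H(\curl)$ fields on opposite sides of a sphere glue to an $H(\curl)$ field if their tangential traces agree.

The first lemma records two classical facts.

\begin{lemma}\label{lem-free}
\textup{(i)} If $g\in[L^2(\mR^3)]^6$ vanishes outside $B_R$, then $(\cM-k)V=g$ has a unique outgoing solution, and $\|V\|_{B_R}\le C\|g\|$ with $C=C(k,R)$.

\textup{(ii)} Every outgoing field $V$ satisfies $\int_{\mR^3}\im\langle\cM V,V\rangle\le0$, with equality if $V$ has compact support.
\end{lemma}

\begin{proof}
(i) Let $\Phi=e^{ikr}/(4\pi r)$. Since $\cM^2=-\Delta+\nabla\dive$, the field
\begin{equation}\label{resolvent}
\cR g=(\cM+k+k^{-1}\nabla\dive)(\Phi*g)
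\end{equation}
solves the equation. It is outgoing, being a superposition of dipole fields, and an outgoing solution with $g=0$ vanishes \cite[Chapter 6]{CK}. The bound holds because convolution with $\Phi$ is bounded from $L^2(B_R)$ to $H^2(B_R)$ \cite[Theorem 8.2]{CK}.

(ii) Write $V=(V_1,V_2)$ and $\nu=x/r$. The integrand equals $-\re\dive(V_1\times\overline{V_2})$ and vanishes for large $r$. So for all large $s$ the integral is
\[
\re\int_{\partial B_s}(V_1\times\nu)\cdot\overline{V_2}\le\frac12\int_{\partial B_s}|V_1\times\nu+V_2|^2=O(s^{-2}).\qedhere
\]
\end{proof}

We come to the Carleman estimate. For a parameter $K\ge1$, set
\[
h(r)=e^{K/r},\qquad\varphi(r)=-\int_1^r\frac{h(s)}s\,ds .
\]

\begin{lemma}\label{lem-carleman}
There is $K$, depending only on $\Lambda$ and $L$, such that the following holds for $A\in\{\eps,\mu\}$ and every $r_3>2$. If $u\in[L^2(\mR^3)]^3$ has compact support in $\{1/2<r<r_3\}$, and $\curl u$ and $\dive(Au)$ belong to $L^2$, then
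\begin{equation}\label{carleman}
\tau\|e^{\tau\varphi}u\|^2\le C\big(\|e^{\tau\varphi}\curl u\|^2+\|e^{\tau\varphi}\dive(Au)\|^2+\|e^{\tau\varphi}u\|^2\big)\qquad\text{for }\tau\ge1,
\end{equation}
where $C$ is independent of $u$ and $\tau$.
\end{lemma}

\begin{proof}
Since $A$ is Lipschitz, the mollifications $u_\eta$ of $u$ satisfy $\dive(Au_\eta)\to\dive(Au)$ in $L^2$, by Friedrichs' lemma \cite[Lemma 17.1.5]{Hor}. We may therefore take $u$ smooth, and also real. Repeated indices are summed. Constants $C_0$ depend only on $\Lambda$ and $L$, while constants $C$ may also depend on $K$ and $r_3$. We shall twice use the identity
\begin{equation}\label{null}
\int\psi\,(\partial_af\,\partial_bg-\partial_bf\,\partial_ag)=\int f\,(\partial_b\psi\,\partial_ag-\partial_a\psi\,\partial_bg),
\end{equation}
valid for locally Lipschitz $\psi$ and $f,g\in C_c^\infty$.

Let $\cD u=A_{ab}\partial_au_b$, so that $|\cD u-\dive(Au)|\le C_0|u|$, and set
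\[
v=e^{\tau\varphi}u,\qquad X=\|h^{1/2}r^{-2}v\|,\qquad G=\|e^{\tau\varphi}\curl u\|+\|e^{\tau\varphi}\cD u\|+\|v\| .
\]
As $X$ and $\|v\|$ are comparable, we have $X\le CG$, and it suffices to prove $\tau X^2\le CG^2$.

\medskip\noindent\emph{Step 1: a bound for the gradient.}
For a real field $w\in C_c^\infty$, identity \eqref{null} with $\psi=A_{ab}A_{cd}$ gives
\[
\int A_{ab}A_{cd}\,\partial_cw_b\,\partial_aw_d\le\|\cD w\|^2+C_0\|w\|\|\nabla w\| .
\]
Replacing $\partial_aw_d$ by $\partial_dw_a$ changes the integrand by at most $C_0|\nabla w||\curl w|$ and makes it at least $\Lambda^{-2}|\nabla w|^2$. This proves the Gaffney inequality
\[
\|\nabla w\|\le C_0\big(\|\cD w\|+\|\curl w\|+\|w\|\big).
\]
Apply it to $w=\theta e^{\tau\varphi}u=\theta v$ with $\theta=h^{-1/2}r^{-1}$. Since $\theta|\nabla\varphi|=h^{1/2}r^{-2}$, we get $\|\theta\nabla v\|\le C_0\tau X+CG$. Therefore
\begin{equation}\label{grad}
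\int_{B_2}|v||\nabla v|\le8X\|\theta\nabla v\|\le C_0\tau X^2+CG^2 .
\end{equation}

\noindent\emph{Step 2: the multiplier.}
With $(e_a)$ the standard basis of $\mR^3$, set
\[
Y=Ax,\qquad\partial_Y=Y_a\partial_a,\qquad\sigma=r^{-2}\,x\cdot Ax,\qquad S_a=Y(Ae_a)^{\mathsf T}-(Ae_a)Y^{\mathsf T}.
\]
The matrices $S_a$ are antisymmetric, and $x_aS_a=0$. From $Y\times\curl u=Y_b\nabla u_b-\partial_Yu$ we obtain
\[
Y\cD u-A(Y\times\curl u)=A\partial_Yu+S_a\partial_au .
\]
Since $e^{\tau\varphi}\partial_au=\partial_av+\tau hr^{-2}x_av$, it follows that
\[
e^{\tau\varphi}\big(Y\cD u-A(Y\times\curl u)\big)=A\partial_Yv+S_a\partial_av+\tau h\sigma Av .
\]
Take the scalar product with $r^{-3}\partial_Yv$ and integrate. By Young's inequality, the left side is at most $\int r^{-3}A\partial_Yv\cdot\partial_Yv+CG^2$. Thus
\begin{equation}\label{PQ}
P+\tau Q\le CG^2,\qquad P=\int r^{-3}\,\partial_Yv\cdot S_a\partial_av,\qquad Q=\int r^{-3}h\sigma\,Av\cdot\partial_Yv .
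\end{equation}

To estimate $Q$, integrate by parts and use $\partial_Yh=-Kh\sigma/r$:
\[
2Q=K\int hr^{-4}\sigma^2\,Av\cdot v-\int h\,v\cdot\partial_a(r^{-3}Y_a\sigma A)\,v .
\]
The matrix $\partial_a(r^{-3}Y_a\sigma A)$ is bounded by $C_0$ for $1/2<r<2$. It vanishes for $r>2$, because $A=I$ there and $\dive(r^{-3}x)=0$. Hence
\begin{equation}\label{Q}
2Q\ge(K\Lambda^{-3}-C_0)X^2 .
\end{equation}

To estimate $P$, use the antisymmetry of $S_a$ and then \eqref{null}:
\[
2P=\int r^{-3}Y_b\,(S_a)_{cd}\,(\partial_bv_c\,\partial_av_d-\partial_av_c\,\partial_bv_d)=\int v\cdot\Gamma_b\,\partial_bv,
\]
where
\[
\Gamma_b=\partial_a(r^{-3}Y_bS_a)-\partial_a(r^{-3}Y_aS_b).
\]
Again $|\Gamma_b|\le C_0$ for $1/2<r<2$. For $r>2$ we have $Y=x$ and $S_a=xe_a^{\mathsf T}-e_ax^{\mathsf T}$. The first term of $\Gamma_b$ then equals $r^{-3}S_b$, because $\partial_aS_a=x_aS_a=0$. So does the second, because $\dive(r^{-3}x)=0$ and $S_b$ is linear in $x$. Thus $\Gamma_b=0$ for $r>2$, and \eqref{grad} yields
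\begin{equation}\label{P}
|P|\le C_0\tau X^2+CG^2 .
\end{equation}

By \eqref{PQ}, \eqref{Q}, and \eqref{P}, we have $\tau(K\Lambda^{-3}-C_0)X^2\le CG^2$. Since $C_0$ does not depend on $K$, we may take $K=\Lambda^3(C_0+1)$.
\end{proof}

The Carleman estimate gives H\"older stability for the Cauchy problem, with an exponent as close to $1$ as we wish.

\begin{lemma}\label{lem-cauchy}
Let $0<\rho<1$. There is $\ell>4$, depending only on $\rho$, $\Lambda$, and $L$, such that the following holds for $r_3>\ell$ and $k>0$. If $W\in[H(\curl,B_{r_3})]^2$ vanishes in $B_1$ and $(\cM-km)W=f$ in $B_{r_3}$, then
\begin{equation}\label{cauchy}
\|W\|_{B_2}\le Ct^\rho\big(t^{-1}\|f\|_{B_{r_3}}+\|W\|_{B_{r_3}}\big)\qquad\text{for }0<t\le1,
\end{equation}
where $C$ is independent of $W$ and $t$.
\end{lemma}

\begin{proof}
Take $K$ from Lemma \ref{lem-carleman} and set
\[
\alpha=\varphi(1/2)-\varphi(2),\qquad\ell=4e^{\alpha\rho/(1-\rho)},\qquad\beta=\varphi(2)-\varphi(r_3/2).
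\]
The number $\alpha>0$ depends only on $K$. Since $h\ge1$, we have $\beta\ge\ln(r_3/4)\ge\alpha\rho/(1-\rho)$.

We first remove the divergence of the source. By the Lax--Milgram theorem, there is $p\in[H_0^1(B_{r_3})]^2$ with $k\dive(m\nabla p)=\dive f$ and $\|\nabla p\|_{B_{r_3}}\le C\|f\|_{B_{r_3}}$. Put $V=W+\nabla p$ and $g=f-km\nabla p$. Since $\cM\nabla p=0$ and $\dive\cM W=0$,
\[
\cM V=kmV+g,\qquad\dive(mV)=0,\qquad\|g\|_{B_{r_3}}+\|V\|_{B_1}\le C\|f\|_{B_{r_3}} .
\]
Choose $\chi\in C_c^\infty(\{1/2<r<r_3\})$ equal to $1$ for $1\le r\le r_3/2$. Apply \eqref{carleman} to the two members of $\chi V$, with $A=\eps$ and $A=\mu$ respectively. For $\tau$ larger than some $\tau_0$, the terms $\|e^{\tau\varphi}\chi V\|^2$ on the right are absorbed. As $\varphi$ is decreasing, we are left with
\begin{align*}
e^{\tau\varphi(2)}\|V\|_{B_2\setminus B_1}\le\|e^{\tau\varphi}\chi V\|
&\le C\|e^{\tau\varphi}\chi g\|+C\big\|e^{\tau\varphi}|\nabla\chi|V\big\|\\
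&\le Ce^{\tau\varphi(1/2)}\|f\|_{B_{r_3}}+Ce^{\tau\varphi(r_3/2)}\|V\|_{B_{r_3}} .
\end{align*}
Returning to $W=V-\nabla p$, we find
\[
\|W\|_{B_2}\le C\big(e^{\alpha\tau}\|f\|_{B_{r_3}}+e^{-\beta\tau}\|W\|_{B_{r_3}}\big).
\]
After enlarging $C$, this also holds trivially for $0\le\tau\le\tau_0$. Choose $\tau\ge0$ so that $e^{\alpha\tau}=t^{\rho-1}$. Then $e^{-\beta\tau}\le t^\rho$, and \eqref{cauchy} follows.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec-proof}

Let $\rho=(1+\gamma)/2$, take $\ell$ from Lemma \ref{lem-cauchy}, and let $r_3>\ell$. We may assume $R>R_0$. Set
\[
\Sigma=B_1\setminus\overline{B_{r_1}},\qquad\Omega=B_{r_3}\setminus\overline{B_1},\qquad N=\|j\|+\|U_\delta\|_\Sigma .
\]
All constants below are independent of $j$ and $\delta$.

\medskip\noindent\underline{Step 1: the scattered field is controlled by $W$ on the object.}
Let $T(x)=x/r_3^2$. The map $F=F^{-1}$ sends $\Omega$ onto the shell $\Sigma$, and $T$ sends $B_{r_3}$ onto the core $B_{r_1}$. Define $U^{(1)}=F^*U_\delta$ in $\Omega$ and $U^{(2)}=T^*U_\delta$ in $B_{r_3}$. Then $\|U^{(1)}\|_\Omega\le CN$. Since $F_*I=-r^{-2}I$ and $T^{-1}_*(r_3^2I)=I$, formulas \eqref{medium} and \eqref{cv} give
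\[
\cM U^{(1)}=k(m-i\delta r^{-2}I)U^{(1)}\ \text{ in }\Omega,\qquad\cM U^{(2)}=kU^{(2)}\ \text{ in }B_{r_3}.
\]
On $\partial B_1$ we have $F(x)=x$, so $U^{(1)}$ and $U_\delta$ have the same tangential traces there. On $\partial B_{r_3}$ we have $F=T$, so the same is true of $U^{(1)}$ and $U^{(2)}$. Consequently the fields
\[
W=\begin{cases}U_\delta-U^{(1)}&\text{in }\Omega,\\0&\text{in }B_1,\end{cases}
\qquad\qquad
\widetilde U=\begin{cases}U_\delta&\text{in }\mR^3\setminus B_{r_3},\\W+U^{(2)}&\text{in }B_{r_3}\end{cases}
\]
belong to $[H(\curl,B_{r_3})]^2$ and $[H_{\rm loc}(\curl,\mR^3)]^2$ respectively. Let $f=ik\delta r^{-2}U^{(1)}$ in $\Omega$ and $f=0$ elsewhere. Then
\begin{equation}\label{W}
(\cM-km)W=f\ \text{ in }B_{r_3},\qquad\|f\|\le C\delta N .
\end{equation}
The field $\widetilde U-U$ is outgoing and solves
\[
(\cM-k)(\widetilde U-U)=k(m-I)W+f\quad\text{in }\mR^3,
\]
where $(m-I)W$ vanishes outside $B_2$. By Lemma \ref{lem-free}(i),
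\begin{equation}\label{scattered}
\|U_\delta-U\|_{B_R\setminus B_{r_3}}\le\|\widetilde U-U\|_{B_R}\le C\big(\|W\|_{B_2}+\delta N\big).
\end{equation}

\noindent\underline{Step 2: $W$ is small on the object.}
Let $\chi$ be a smooth function equal to $0$ in $B_{r_1}$ and to $1$ outside $B_1$. The field $\chi U_\delta$ is outgoing, and
\[
(\cM-k)(\chi U_\delta)=J+k(m_\delta-I)\chi U_\delta+[\cM,\chi]U_\delta .
\]
The last two terms vanish outside $B_2\setminus B_{r_1}$ and are bounded pointwise by $C|U_\delta|$. Lemma \ref{lem-free}(i) gives $\|U_\delta\|_\Omega\le C(N+\|U_\delta\|_{B_2\setminus B_1})$. As $U_\delta=W+U^{(1)}$ in $\Omega$, we deduce
\[
\|W\|_{B_{r_3}}\le C\big(N+\|W\|_{B_2}\big).
\]
By \eqref{W} and Lemma \ref{lem-cauchy} with a small fixed $t$, the last term can be absorbed, so $\|W\|_{B_{r_3}}\le CN$. Lemma \ref{lem-cauchy} with $t=\delta$ now gives $\|W\|_{B_2}\le C\delta^\rho N$. By \eqref{scattered},
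\begin{equation}\label{small}
\|U_\delta-U\|_{B_R\setminus B_{r_3}}\le\|\widetilde U-U\|_{B_R}\le C\delta^\rho N .
\end{equation}

\noindent\underline{Step 3: the absorbed energy is controlled by the scattered field.}
Choose $\zeta\in C_c^\infty(B_R)$ equal to $1$ in $B_{R_0}$, and set $J'=J+[\cM,\zeta]U$. This field vanishes outside $B_R\setminus B_{r_3}$, and $\|J'\|\le C\|j\|$ by Lemma \ref{lem-free}(i). The outgoing field $V=U_\delta-(1-\zeta)U$ and the compactly supported field $\zeta U$ satisfy
\[
(\cM-km_\delta)V=J',\qquad(\cM-k)(\zeta U)=J' .
\]
Applying Lemma \ref{lem-free}(ii) to each of them gives
\[
k\delta\|U_\delta\|_\Sigma^2+\im\int\langle J',V\rangle\le0,\qquad\im\int\langle J',\zeta U\rangle=0 .
\]
Subtracting and using $V-\zeta U=U_\delta-U$, we obtain
\begin{equation}\label{energy}
\delta\|U_\delta\|_\Sigma^2\le C\|j\|\,\|U_\delta-U\|_{B_R\setminus B_{r_3}} .
\end{equation}

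Together, \eqref{small} and \eqref{energy} give $N^2\le2\|j\|^2+C\delta^{\rho-1}\|j\|N$. Since $\|j\|\le N$, it follows that $N\le C\delta^{\rho-1}\|j\|$. Inserting this in \eqref{small}, we conclude that
\begin{equation}\label{final}
\|U_\delta-U\|_{B_R\setminus B_{r_3}}\le\|\widetilde U-U\|_{B_R}\le C\delta^{2\rho-1}\|j\|=C\delta^\gamma\|j\| .
\end{equation}
The curls obey the same bound, because $\cM(U_\delta-U)=k(U_\delta-U)$ outside $B_{r_3}$. \qed

\section{Further discussion}\label{sec-further}

\noindent\emph{Solvability.} The proof applies to any outgoing solution, so it also gives uniqueness. Indeed, if $j=0$ then $N=0$, hence $U^{(1)}$, $W$, $\widetilde U$, and $U^{(2)}$ vanish, and so does $U_\delta$. Existence then follows in the usual way from the volume integral equation $U_\delta-k\cR\big((m_\delta-I)U_\delta\big)=U$ in $L^2(B_{r_3})$. By \eqref{resolvent}, $k\cR$ differs there by a compact operator from the restriction of $-\Pi$, where $\Pi$ is the orthogonal projection of $L^2(\mR^3)$ onto gradients. The operator $I+\Pi(m_\delta-I)=(I-\Pi)+\Pi m_\delta$ is invertible on $L^2(\mR^3)$ by the Lax--Milgram theorem, since $\re\big((\eta-i)m_\delta\big)$ is uniformly positive for small $\eta>0$. Its restriction to $L^2(B_{r_3})$ is invertible too, as $m_\delta=I$ outside that ball. The Fredholm alternative therefore applies.

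\medskip\noindent\emph{The rate.} The estimate of Theorem \ref{thm} fails for $\gamma>1$. Fix $R>R_0$ and a current $j$ for which $U\not\equiv0$ in $B_1$. In that ball $U^{(2)}=\widetilde U$, which tends to $U$ by \eqref{final}. So $\|U_\delta\|_{B_{r_1}}\ge c>0$ for small $\delta$. Lemma \ref{lem-free}(i) at frequency $kr_3^2$, applied to $(1-\chi)U_\delta$ with $\chi$ as in Step 2, gives $\|U_\delta\|_{B_{r_1}}\le C\|U_\delta\|_\Sigma$. Then \eqref{energy} shows that $\|U_\delta-U\|_{B_R\setminus B_{r_3}}\ge c'\delta$ for some $c'>0$.

\medskip\noindent\emph{Other reflections.} As in \cite[Section 4]{Ng}, the Kelvin transform can be replaced by other maps. Let $F:\overline\Sigma\to\overline\Omega$ and $T:\overline{B_{r_3}}\to\overline{B_{r_1}}$ be smooth diffeomorphisms with $F(x)=x$ on $\partial B_1$ and $T=F^{-1}$ on $\partial B_{r_3}$. Define the shell as in \eqref{medium}, and fill the core with $(T_*I,T_*I)$. Section \ref{sec-proof} applies with $U^{(1)}=(F^{-1})^*U_\delta$ and $f=-ik\delta(F_*I)U^{(1)}$ in $\Omega$. Hence Theorem \ref{thm} holds for these cloaks, with the same $\ell$.

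\end{document}
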